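\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\al{\alpha}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Qbar{\overline{\Q}}
\def\cS{\mathcal S}
\def\cG{\mathcal G}
\def\g{\mathfrak g}
\def\n{\mathfrak n}
\def\pa{\partial}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\td}{trdeg}

\begin{document}
\title{Conjugate algebraic numbers on plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the plane curves that can pass through many conjugates of an algebraic number. Suppose that an irreducible real curve of degree $e$ contains $N>e^2$ of the $d$ conjugates. Then an algebraic change of variable, of bounded degree and defined over a number field of degree at most $(2d/N)^{A(e)}$, turns it into a line, a circle, or a straight line on an elliptic curve. The elliptic case cannot be omitted. A general curve of degree at least $3$ must itself be defined over such a field.

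We go on in two directions. The theorem has a version for any Galois automorphism over any field of characteristic zero. Also, for a fixed curve of any degree, we parametrize the complete sets of conjugates lying on it and decide whether there are infinitely many. This extends the work of Robinson, Ennola and Smyth on circles and conics.
\end{abstract}

\maketitle

\section{Introduction}

Take a number $\al$ of degree $d$ in the field $\Qbar\subset\C$ of algebraic numbers, and write $\cS$ for the set of its conjugates. By a \emph{plane curve} we mean the zero set $C\subset\C=\R^2$ of a real polynomial $f(x,y)$, each of whose irreducible factors has infinitely many real zeros. We scale $f$ so that one coefficient is $1$. We write $e$ for the degree of $f$, and $\nu(C)$ for the degree over $\Q$ of the field generated by its coefficients.

Berry, Dubickas, Elkies, Poonen and Smyth \cite{BDEPS} found the largest $d$ for which $\cS$ can span a $\Q$-vector space of given dimension. Their method rests on the linear action of the Galois group on this space. Here we consider a nonlinear constraint, namely that all or much of $\cS$ lies on a plane curve. Complex conjugation then acts on those conjugates through an algebraic function. We show that this action too is essentially linear, in suitable coordinates.

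Complete sets of conjugates on circles were studied by Robinson \cite{R} and Ennola \cite{En}, and determined by Ennola and Smyth \cite{ES1,ES2}. Smyth \cite{Sm} treated conics and Berry \cite{Be} pairs of lines. Dubickas and Smyth \cite{DS} studied pairs of concentric circles. See \cite{Mc} for a survey. We know of no earlier treatment of arbitrary curves of higher degree. Our first main result covers every degree, and does not require the whole of $\cS$ to lie on the curve.

\begin{theorem}\label{T:main}
For each $e\ge1$ there is a constant $A=A(e)$ with the following property. Suppose that an irreducible plane curve $C$ of degree at most $e$ contains $N>e^2$ conjugates of an algebraic number of degree $d$. Then there are a number field $L$ with
\[
[L:\Q]\le(2d/N)^A,
\]
an absolutely irreducible $P\in L[z,u]$ of degree at most $A$, and a nonconstant holomorphic branch $\varphi$ of $P(z,\varphi(z))=0$, such that $\varphi$ maps an arc of $C$ into one of the following:
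\begin{enumerate}
\item[(I)] a line or a circle;
\item[(II)] a curve $\wp(\ell)$, where $\ell\subset\C$ is a line and $\wp$ is a Weierstrass function with invariants $g_2,g_3\in L$.
\end{enumerate}
\end{theorem}

The content of the theorem is the bound on $L$. If $C$ contains a fixed proportion of the conjugates, then $[L:\Q]$ is bounded, whereas $\nu(C)$ can be arbitrarily large even when $N=d$. Thus the large-degree parameters of $C$ can only describe the position of a circle or of a line. Case (II) is needed (Proposition~\ref{P:elliptic}). For a general curve of degree $e\ge3$ we deduce that
\[
N\le \max\{e^2,\ 2d\,\nu(C)^{-1/A'}\}
\]
with $A'=A'(e)$ (Corollary~\ref{C:general}), while $N\ge d/(2\nu(C))$ occurs for arbitrarily large $d$. The constants come from a compactness argument, and we give no values for them.

Conclusions involving algebraic groups are familiar from the theorem of Elekes and Szab\'o \cite{ESz} and its extensions \cite{BB,BZ}. Those results use incidence bounds, and need the number of curves to be at least a fixed power of the number of points. The Galois conjugates of $C$ may be far fewer than this. We replace incidence bounds by conjugation in the Galois group. More precisely, we
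\begin{enumerate}
\item compose two random Galois conjugates of $C$, and observe that $C$ carries the resulting family of curves to another family of the same dimension;
\item deduce that the deformations of $C$ generate a finite-dimensional Lie algebra of vector fields in one variable; and
\item apply Lie's classification of such algebras and Weierstrass's theorem on addition formulas.
\end{enumerate}
The use of ultraproducts in step (1) is borrowed from Hrushovski \cite{H} and from \cite{BB}.

These steps apply to any Galois automorphism in characteristic zero, and we carry them out in that generality (Theorem~\ref{T:fields}). In Section~\ref{S:complete} we fix a curve $C$, possibly reducible, and consider the numbers having all their conjugates on it. Theorem~\ref{T:complete} shows that they have degree at most $2^{\nu(C)e}$ over the field of totally real numbers, and that they fall into finitely many one-parameter families. It also gives a decidable criterion for there to be infinitely many. We do not address the further question of when infinitely many of them are algebraic integers.

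\section{Galois actions along curves over fields in general}

\subsection{Linearizations}
All fields have characteristic zero. A \emph{correspondence} is an absolutely irreducible curve $\Gamma\colon F(z,w)=0$ in the affine plane, other than a line parallel to an axis. Its \emph{code} is the vector of coefficients of $F$, scaled so that the leading coefficient in a fixed monomial order is $1$. The curve components of a composite of correspondences are again correspondences. Their codes are algebraic over the field generated by the codes of the factors.

The \emph{model curves} are the correspondences listed in Table~\ref{Ta}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|l|l|l}
Type & Group & Parameter & Points $(u_1,u_2)$\\ \hline
I & $\PGL_2$ & $\gamma\in\PGL_2$ & $(u,\gamma u)$\\
II & $E\colon y^2=4x^3-g_2x-g_3$, elliptic & $Q\in E$ & $(x(S),x(S+Q))$, $S\in E$
\end{tabular}
\vspace*{1ex}
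\caption{The model curves}\label{Ta}
\end{center}
\end{table}

Let $\Gamma$ be a correspondence over an algebraically closed field $\Omega$, and let $K\subset\Omega$ be a subfield. A \emph{linearization of $\Gamma$ over $K$} consists of correspondences $P_1(z,u_1)=0$ and $P_2(w,u_2)=0$ defined over $K$, together with an elliptic curve $E$ over $K$ in type II, subject to the following condition. There is a model curve $M$ over $\Omega$, of the given type, such that infinitely many $(z,w)\in\Gamma$ admit a point $(u_1,u_2)\in M$ with
\[
P_1(z,u_1)=P_2(w,u_2)=0.
\]
The parameter $\gamma$ or $Q$ need not be defined over $K$. The \emph{degree} of the linearization is $\max_i\deg P_i$.

If $\Gamma$ is defined over $K$, then it has the trivial linearization $P_1=F$, $P_2=u_2-w$, $\gamma=1$. For bounded degrees, the condition that given data linearize $\Gamma$ is a first-order condition on the coefficients. This is because ``there are infinitely many'' is first-order in algebraically closed fields.

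\begin{theorem}\label{T:fields}
For each $e\ge1$ there is a constant $A$ with the following property. Let $k$ be a field of characteristic zero, let $\al\in\overline k$ have degree $d$, and let $\sigma\in\Gal(\overline k/k)$. Suppose that a correspondence $\Gamma$ of degree at most $e$ contains $(s,\sigma s)$ for $N>e^2$ conjugates $s$ of $\al$. Then $\Gamma$ has a linearization of degree at most $A$ over an extension of $k$ of degree at most $(2d/N)^A$.
\end{theorem}

The proof is completed in Section~\ref{S:ultra}. For the applications we need the following infinitesimal form of a linearization.

\begin{lemma}\label{L:der}
Suppose that $\Gamma\colon F=0$ has a linearization over $K$. Let $D$ be a derivation of $\Omega$ vanishing on $K$, let $F^D$ be obtained by applying $D$ to the coefficients of $F$, and put $\xi=F^D/F_z\in\Omega(\Gamma)$. Then there is an element $u$, algebraic over $\Omega(\Gamma)$, with $P_1(z,u)=0$ and
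\begin{equation}\label{E:der}
\xi\,\frac{du}{dz}=q(u)\ \ \text{in type I},\qquad
\Bigl(\xi\,\frac{du}{dz}\Bigr)^2=\lambda(4u^3-g_2u-g_3)\ \ \text{in type II}.
\end{equation}
Here $q\in\Omega[u]$ has degree at most $2$, and $\lambda\in\Omega$.
\end{lemma}

\begin{proof}
The equations defining the linearization have a solution $(z,w,u,u_2)$ in $\overline{\Omega(w)}$ with $w$ transcendental over $\Omega$. Extend $D$ to this field by $Dw=0$. Then $Du_2=0$. Differentiating $F(z,w)=0$ and $P_1(z,u)=0$ gives $Dz=-\xi$ and $Du=-\xi\,du/dz$.

In type I we have $u_2=(a_1u+a_2)/(a_3u+a_4)$ with $a_i\in\Omega$. The equation $Du_2=0$ then expresses $Du$ as a polynomial in $u$ of degree at most $2$.

In type II we have $(u,u_2)=(x(S),x(S+Q))$. The differential $dx/y$ is translation invariant and $E$ is defined over $K$, so $S\mapsto Dx(S)/y(S)$ is a homomorphism to the additive group. It vanishes at $S+Q$, and its value at $Q$ lies in $\Omega$. Hence $Du/y(S)\in\Omega$.
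\end{proof}

\subsection{Families of correspondences}
We use two classical results.

\smallskip\noindent
\emph{Lie's theorem} \cite[Chapter 2]{O}. Let $\g$ be a finite-dimensional Lie algebra of germs of holomorphic vector fields at $z_0\in\C$, not all vanishing at $z_0$. Then in some local coordinate $t$ with $t(z_0)=0$, the algebra $\g$ is $\langle\pa_t\rangle$, $\langle\pa_t,t\pa_t\rangle$ or $\langle\pa_t,t\pa_t,t^2\pa_t\rangle$.

\smallskip\noindent
\emph{Weierstrass's theorem} (see \cite{V,BVO}). Let $\chi$ be a nonconstant holomorphic germ at $0$ such that $\chi(t+a)$ is algebraic over $\C(\chi(t),\chi(a))$. Then $\chi$ is algebraic over $\C(\psi)$, where $\psi(t)$ is $t$, an exponential $e^{\lambda t}$, or a Weierstrass function $\wp(t)$.

\begin{proposition}\label{P:normal}
Let $K_0$ be a countable algebraically closed subfield of $\Omega$. Let $\Gamma,\Lambda,\Lambda'$ be correspondences with codes $c_0,b_0,b_0'$. Suppose that
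\begin{enumerate}
\item[(i)] $\td(b_0/K_0)=\td(b_0/K_0(c_0))=n\ge1$ and $\td(b_0'/K_0)\le n$;
\item[(ii)] there are points $(z_0,w_0)\in\Lambda$ and $(z_0',w_0')\in\Lambda'$ such that $(z_0,z_0')$ and $(w_0,w_0')$ lie on $\Gamma$, with $z_0$ transcendental over $K_0(b_0,b_0',c_0)$.
\end{enumerate}
Then $\Gamma$ has a linearization over $K_0$.
\end{proposition}

\begin{proof}
We may assume that $\Gamma$ is not defined over $K_0$. All the data lie in a countable field, which we embed in $\C$. Let $V,W,W'$ be the loci over $K_0$ of $c_0,b_0,b_0'$.

\smallskip\noindent\emph{Step 1: a local identity.}
By (ii), $\Lambda'$ is a component of $\Gamma\circ\Lambda\circ\Gamma^{-1}$, and $\Lambda$ is a component of $\Gamma^{-1}\circ\Lambda'\circ\Gamma$. So $b_0$ and $b_0'$ have the same algebraic closure over $K_0(c_0)$. By (i), it follows that $\dim W=\dim W'=n$, and that $(b_0,c_0)$ and $(b_0',c_0)$ are generic in $W\times V$ and $W'\times V$.

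The locus of $(b_0,c_0,b_0')$ is therefore \'etale over both products at this point. It defines a holomorphic map $b'=\beta(b,c)$ near $(b_0,c_0)$, which is locally invertible in $b$. For parameters near $c_0,b_0,b_0'$, let $\theta_c,\tilde\theta_c,\lambda_b,\mu_{b'}$ be the branches of the corresponding curves that pass near $(z_0,z_0')$, $(w_0,w_0')$, $(z_0,w_0)$ and $(z_0',w_0')$ respectively. These four points are generic on their curves, so the branches are locally biholomorphic. The locus of the whole configuration is \'etale over $W\times V\times\mathbb A^1$ at our point. Hence
\begin{equation}\label{E:conj}
\tilde\theta_c(\lambda_b(z))=\mu_{\beta(b,c)}(\theta_c(z))
\end{equation}
identically near $(b_0,c_0,z_0)$.

\smallskip\noindent\emph{Step 2: a Lie algebra.}
For $c$ near $c_0$ and $v\in T_cV$, put
\[
\xi_{c,v}=\pa_v\theta_c/\theta_c'.
\]
This is an algebraic function of $z$, holomorphic on a fixed disc about $z_0$. It is not identically zero if $v\ne0$. Indeed, $v$ is a polynomial of degree at most $\deg F$ in which the leading monomial of the defining polynomial $F$ does not occur. So $v$ is not divisible by $F$, and $\xi_{c,v}=v/F_z$. We claim that the fields $\xi_{c,v}\pa_z$ generate a finite-dimensional Lie algebra $\g$.

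Choose local coordinates $b_1,\dots,b_n$ on $W$, and regard $w=\lambda_b(z)$ as a function on $W\times\C$. Let $\n$ consist of the germs at $(b_0,z_0)$ of vector fields
\[
\Xi=\sum_i\zeta_i(b)\pa_{b_i}+\xi(z)\pa_z
\]
for which $\Xi w$ is a function of $w$ alone. This is a Lie algebra, and $\Xi\mapsto\xi\pa_z$ is a homomorphism.

Put $\Phi_c(b,z)=(\beta(b,c),\theta_c(z))$. The field $\Xi=(d\Phi_c)^{-1}\pa_v\Phi_c$ has the displayed form, with $\xi=\xi_{c,v}$. Differentiating \eqref{E:conj} along $v$ gives $\Xi w=(\pa_v\tilde\theta_c/\tilde\theta_c')(w)$, so $\Xi\in\n$. It thus suffices to bound the dimension of the image of $\n$.

Put $\eta_i=\pa_{b_i}w/\pa_zw$. The fields $D_i=\pa_{b_i}-\eta_i\pa_z$ form a basis for the fields annihilating $w$. If $\Xi\in\n$, then $[\Xi,D_1]$ annihilates $w$. Applying it to the $b_i$, we find $[\Xi,D_1]=-\sum_i(\pa_{b_1}\zeta_i)D_i$. Applying both sides to $z$ gives
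\[
\eta_1\xi'-(\pa_z\eta_1)\xi=\sum_i\zeta_i\,\pa_{b_i}\eta_1+\sum_i(\pa_{b_1}\zeta_i)\,\eta_i.
\]
Set $b=b_0$. The right side then lies in a space of functions of $z$ that has dimension at most $2n$ and does not depend on $\Xi$. The function $\eta_1(b_0,z)$ is not identically zero, for the same reason as $\xi_{c,v}$. So the operator on the left has kernel of dimension at most $1$. Hence $\dim\g\le2n+1$.

\smallskip\noindent\emph{Step 3: integration.}
After moving $z_0$ slightly, we may apply Lie's theorem to $\g$, obtaining a coordinate $t$. Let $c(\tau)$ be a short path starting at $c_0$. The function $h_\tau=\theta_{c(\tau)}\circ t^{-1}$ satisfies $\pa_\tau h=q_\tau(t)\pa_th$, with $q_\tau\pa_t\in\g$. It is therefore constant along the solutions of the Riccati equation $\dot t=-q_\tau(t)$. Consequently, for all $c$ near $c_0$,
\begin{equation}\label{E:mob}
t\bigl(\theta_{c_0}^{-1}\theta_c(z)\bigr)=\gamma_c(t(z)),
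\end{equation}
where $\gamma_c\in\PGL_2(\C)$. If $\dim\g=1$, then $\gamma_c$ is a translation.

Suppose that $\dim\g\ge2$. Then $t$ is the ratio of two elements of $\g$, so it is an algebraic function of $z$. Put $\varphi_1=t$.

Suppose instead that $\dim\g=1$. Write $\gamma_c(t)=t+a(c)$ and $\chi=t^{-1}$. We have $da\ne0$ at $c_0$, so $a$ is a local coordinate on some algebraic curve $c(a)$ through $c_0$ in $V$. By \eqref{E:mob},
\[
\chi(t+a)=\theta_{c_0}^{-1}\theta_{c(a)}(\chi(t)),
\]
and this is algebraic over $\C(\chi(t),c(a))$. Setting $t=0$ shows that $\chi(a)$ is a nonconstant algebraic function on the curve. Hence $c(a)$ is algebraic over $\C(\chi(a))$, and Weierstrass's theorem applies to $\chi$. With $\psi$ as in that theorem, $\varphi_1=\psi\circ t$ is an algebraic function of $z$.

In both cases put $\varphi_2=\varphi_1\circ\theta_{c_0}^{-1}$. By \eqref{E:mob}, for each $c$ near $c_0$ the points $(\varphi_1(z),\varphi_2(\theta_c(z)))$ lie on a model curve. It is of type II when $\psi=\wp$, and of type I otherwise. So one set of data over $\C$ linearizes the curves of a Zariski dense subset of $V$.

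\smallskip\noindent\emph{Step 4: descent.}
Fix the type and the degree just obtained. The data that linearize a Zariski dense subset of $V$ form a constructible set defined over $K_0$. This set is nonempty, so it has a $K_0$-point. The curves linearized by that point form a dense constructible subset of $V$ defined over $K_0$, which must contain the generic point $c_0$. The conclusion is first-order, so it holds in $\Omega$ as well as in $\C$.
\end{proof}

\subsection{Ultraproducts}\label{S:ultra}
Fix $e$. For $j=1,2,\dots$, let $k_j,\al_j,\sigma_j,\Gamma_j,d_j,N_j$ satisfy the hypotheses of Theorem~\ref{T:fields}, and put $R_j=2d_j/N_j\ge2$. Fix a nonprincipal ultrafilter on the positive integers; ``almost all $j$'' refers to it.

Let $\Omega$ and $\cG$ be the ultraproducts of the fields $\overline{k_j}$ and of the groups $\Gal(\overline{k_j}/k_j)$. Then $\Omega$ is algebraically closed, and $\cG$ acts on it by automorphisms. We obtain elements $\al\in\Omega$ and $\sigma\in\cG$, and a correspondence $\Gamma$ over $\Omega$. Define
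\[
K=\{a\in\Omega:\ \text{for some $m$, }[k_j(a_j):k_j]\le R_j^m\text{ for almost all }j\}.
\]
Since $R_j\ge2$, this is an algebraically closed subfield of $\Omega$. It is stable under $\cG$.

Let $U\subset\cG^r$ be an ultraproduct of open and closed sets $U_j$. We call $U$ \emph{large} if, for some $m$, the Haar measure of $U_j$ is at least $R_j^{-m}$ for almost all $j$. We use two elementary facts.

First, suppose that a large set is covered by countably many such ultraproducts. By countable saturation, finitely many of them suffice, so one of them is large. Second, if $U\subset\cG^{r+1}$ is large, then by Fubini's theorem there is a large set of first coordinates over each of which the fiber of $U$ is large.

\begin{lemma}\label{L:generic}
Let $a$ be a finite tuple in $\Omega$, let $U\subset\cG$ be large, and let $K'\subset\Omega$ be a countable subfield. Then $\td(ga/K')\ge\td(a/K)$ for some $g\in U$.
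\end{lemma}

\begin{proof}
Put $r=\td(a/K)$. For a variety $Z$ over $\Omega$, write $U_Z=\{g:ga\in Z\}$. If the lemma fails, then $U$ is covered by countably many sets $U_Z$ with $\dim Z<r$, and one of these is large. Among all irreducible varieties $Z$ over $\Omega$ with $U_Z$ large, choose one of least dimension. Then $\dim Z<r$. Say that $U_Z$ has measure at least $R_j^{-m}$, and let the tuple $p$ generate the field of definition of $Z$.

Suppose that $p_j$ has at least $t_j=\lceil2R_j^m\rceil$ conjugates for almost all $j$. Choose $t_j$ automorphisms giving distinct conjugates. The corresponding translates of $(U_Z)_j$ have total measure at least $2$. By inclusion and exclusion, two of them meet in a set of measure at least $t_j^{-2}$. We obtain $h,h'\in\cG$ with $hZ\ne h'Z$ such that $U_{hZ\cap h'Z}=hU_Z\cap h'U_Z$ is large. Some component of $hZ\cap h'Z$ then contradicts the choice of $Z$.

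Hence $Z$ is defined over $K$. For $g\in U_Z$, the point $a$ lies on $g^{-1}Z$. This variety is defined over $K$ and has dimension less than $r$, a contradiction.
\end{proof}

\begin{proposition}\label{P:ultra}
The correspondence $\Gamma$ has a linearization over $K$.
\end{proposition}

\begin{proof}
Let $c$ be the code of $\Gamma$. We may assume that $r=\td(c/K)\ge1$. By B\'ezout's theorem, $\Gamma$ is the only curve of its degree through any $e^2+1$ of its points. So $c$ lies in a field generated by finitely many conjugates $g\al$, and therefore $\al\notin K$.

Let $\cS_0$ be the set of conjugates $s$ of $\al$ with $(s,\sigma s)\in\Gamma$. Let $U$ be the set of $(h_1,h_2,g)\in\cG^3$ such that $s=g\al$ satisfies
\begin{equation}\label{E:event}
h_i^{-1}s\in\cS_0\quad\text{and}\quad u_i:=h_i\sigma h_i^{-1}s\in\cS_0\qquad(i=1,2).
\end{equation}
We show that $U$ is large. Work at index $j$, and put $\delta=N_j/d_j=2/R_j$. For a single $i$, the conjugate $t=h_i^{-1}s$ is uniformly distributed and independent of $h_i$. Given $t$, the conjugate $u_i=h_i\sigma t$ is uniformly distributed. So \eqref{E:event} holds for this $i$ with probability $\delta^2$. Given $s$, the events for $i=1,2$ are independent and equally likely. By the Cauchy--Schwarz inequality, $U_j$ has measure at least $\delta^4$.

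Choose a finite tuple $p$ in $K$ with $\td(c/\Q(p))=r$. The pair $(h_1p,h_2p)$ takes at most $R_j^m$ values, for some $m$. Passing to a large subset of $U$, we may assume that it has a constant value $(p_1,p_2)$. Put
\[
K_1=\overline{\Q(p_1,p_2)},\qquad K_0=\overline{\Q(p_1,p_2,\sigma p_1,\sigma p_2)}\subset K.
\]
Write $c_i=h_ic$. By Lemma~\ref{L:generic} and Fubini's theorem, we can choose $h_1$, $h_2$ and $g$ in turn, with $(h_1,h_2,g)\in U$, so that
\[
\td(c_1/K_0(c))\ge r,\qquad \td(c_2/K_0(c,c_1))\ge r,
\]
and $s=g\al$ is transcendental over the field $K_2=\overline{K_0(c,c_1,c_2,\sigma c_1,\sigma c_2)}$. Since $\td(c_i/K_1)\le r$, the pair $(c_1,c_2)$ is algebraically independent of $K_0(c)$ over $K_1$.

By the first condition in \eqref{E:event}, the point $(s,u_i)$ lies on $h_i\Gamma$. Hence $u_1$ and $u_2$ are transcendental over $K_2$, and the locus $\Lambda$ of $(u_1,u_2)$ over $K_2$ is a component of $(h_2\Gamma)\circ(h_1\Gamma)^{-1}$. Its code $b$ is algebraic over $\Q(c_1,c_2)$. By the independence just noted,
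\[
n:=\td(b/K_1)=\td(b/K_0)=\td(b/K_0(c)).
\]
Moreover $h_2\Gamma$ is a component of $\Lambda\circ(h_1\Gamma)$, so $c_2$ is algebraic over $\Q(b,c_1)$. Thus $n\ge1$.

Now put $\Lambda'=\sigma\Lambda$. Its code $\sigma b$ lies in $K_2$, and
\[
\td(\sigma b/K_0)\le\td(\sigma b/\sigma K_1)=n.
\]
The point $(\sigma u_1,\sigma u_2)$ lies on $\Lambda'$. By the second condition in \eqref{E:event}, both $(u_1,\sigma u_1)$ and $(u_2,\sigma u_2)$ lie on $\Gamma$. So Proposition~\ref{P:normal} gives a linearization of $\Gamma$ over $K_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fields}]
If the theorem fails for some $e$, let the $j$-th set of data be a counterexample with $A=j$. Apply Proposition~\ref{P:ultra} and \L o\'s's theorem. There is an $m$ such that almost every $\Gamma_j$ has a linearization of degree at most $m$, over an extension of $k_j$ of degree at most $R_j^m$. This is a contradiction for $j\ge m$.
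\end{proof}

\section{Conjugates on real curves}

To an irreducible plane curve $C\colon f=0$ we attach the correspondence
\[
\Gamma\colon\quad F(z,w)=f\Bigl(\frac{z+w}2,\frac{z-w}{2i}\Bigr)=0.
\]
Then $z\in C$ if and only if $(z,\bar z)\in\Gamma$. If $C$ contains more than $e^2$ algebraic numbers, then $f$ has algebraic coefficients, by B\'ezout's theorem.

Throughout this section we use the construction of Section~\ref{S:ultra} with $k_j=\Q$ and with $\sigma_j$ equal to complex conjugation. The polynomials $f_j$ give $f\in\Omega[x,y]$. It has a coefficient equal to $1$, and all its coefficients are fixed by $\sigma$.

\subsection{Proof of Theorem~\ref{T:main}}

\begin{proof}
Suppose that the theorem fails, and let the $j$-th set of data be a counterexample with $A=j$. It suffices to find an $m$ such that the conclusion holds with $A=m$ for almost all $j$.

Suppose first that $f\in K[x,y]$. Let $w=\theta(z)$ be the branch of $\Gamma_j$ that equals $\bar z$ along a smooth arc of $C_j$. The functions $z+\theta(z)$ and $(\theta(z)-z)/i$ are real on this arc, and at least one of them is nonconstant. They are roots of $F_j(z,u-z)$ and $F_j(z,z+iu)$ respectively, so we are done.

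Otherwise, some derivation $D_0$ of $\Omega$ over $K$ has $f^{D_0}\ne0$. We have $D_0=D_1+iD_2$, where
\[
D_1=(D_0+\sigma D_0\sigma)/2,\qquad D_2=(D_0-\sigma D_0\sigma)/(2i).
\]
These are derivations over $K$ that commute with $\sigma$. Let $D$ be one of them with $f^D\ne0$. Then $f^D$ has coefficients fixed by $\sigma$, and it is not divisible by $f$.

Apply Proposition~\ref{P:ultra} and Lemma~\ref{L:der}, and write $P=P_1$ and $H=F^D$. In \eqref{E:der}, substitute $\xi=H/F_z$ and $du/dz=-P_z/P_u$, and clear denominators. Together with $F(z,w)=P(z,u)=0$, the resulting equation has infinitely many solutions $(z,w,u)$. By \L o\'s's theorem the same holds at almost every index $j$.

Fix such an index and drop it from the notation. The polynomial $P$ has bounded degree. Its coefficients, and $g_2,g_3$ in type II, lie in a field of degree at most $R^m$, with $m$ independent of $j$. Also $H(z,\bar z)$ is real for all $z\in\C$, and $F$ does not divide $H$.

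The solution set contains an irreducible curve, whose projection covers all but finitely many points of $\Gamma$. So we can choose $z_0\in C$, and a point of this curve above $(z_0,\bar z_0)$ at which none of $F_z,F_w,H,P_z,P_u$ vanishes. Near this point the curve is parametrized as $(z,\theta(z),\varphi(z))$, with $\varphi'(z_0)\ne0$. Equation \eqref{E:der} holds with $u=\varphi(z)$ and $\xi=(H/F_z)(z,\theta(z))\ne0$.

Along $C$ we have $F_z=(f_x-if_y)/2$ and $H\in\R$. Thus $\xi$ is a real multiple of the gradient $f_x+if_y$. So an arc of $C$ through $z_0$ is a trajectory of $\dot z=i\xi(z)$.

In type II, write $\varphi=\wp\circ t$ near $z_0$, with $t$ holomorphic. Then $(\xi t')^2=\lambda$, so $t$ maps the arc into a line.

In type I, the image of the arc is a trajectory of $\dot u=iq(u)$. After a M\"obius transformation this equation becomes $\dot u=1$ or $\dot u=\kappa u$, with $\kappa\in\C^*$. Its trajectories lie on lines, circles or logarithmic spirals. The image of the arc is semialgebraic, so it lies on a real algebraic curve. If it lay on a spiral, then by analytic continuation this curve would contain the whole spiral. That is impossible, since a spiral meets each line through its center infinitely often.
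\end{proof}

\subsection{General curves}
Let $e\ge3$. We call an irreducible plane curve of degree $e$ \emph{general} if it satisfies the following conditions.
\begin{enumerate}
\item[(a)] The projective closure $X$ of $\Gamma$ is smooth. It meets the line at infinity in $e$ distinct points, different from $(1:0:0)$ and $(0:1:0)$.
\item[(b)] The map $z\colon X\to\mathbb P^1$ has $e(e-1)$ distinct critical values. (These are the foci of $C$.)
\item[(c)] The polynomial $F_z$ is absolutely irreducible.
\end{enumerate}
These conditions hold on a dense Zariski open set of polynomials $f$.

\begin{corollary}\label{C:general}
For each $e\ge3$ there is a constant $A'$ such that, if a general curve $C$ of degree $e$ contains $N>e^2$ conjugates of a number of degree $d$, then $\nu(C)\le(2d/N)^{A'}$.
\end{corollary}

\begin{proof}
Arguing by contradiction as before, we must show that $\Gamma$ is defined over $K$. Conditions (a)--(c) are first-order, so they hold over $\Omega$.

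We first show that the critical values of $z$ and of $w$ lie in $K$. The automorphism $\sigma$ preserves $K$ and interchanges these two sets. So it is enough to suppose that some critical value of $z$ lies outside $K$, and to deduce that all critical values of $w$ lie in $K$.

Let $D$ be any derivation of $\Omega$ over $K$. By Proposition~\ref{P:ultra} and Lemma~\ref{L:der}, the function $\xi=F^D/F_z$ lies in an extension of $\Omega(z)$ that is unramified outside $\mathbb P^1(K)$. Hence $\Omega(z,\xi)\ne\Omega(X)$. By (b), the monodromy group of $z$ is generated by transpositions, so it is $S_e$. There are thus no intermediate fields, and $\xi\in\Omega(z)$.

Let $(z_0,w_0)$ be a point at which $F=F_z=0$. Suppose that $F^D(z_0,w_0)\ne0$. Then $\xi$ has a pole at $z_0$, so $F_z$ vanishes at every point of $X$ above $z_0$. By smoothness $F_w$ does not vanish at these points, so there are $e$ of them. Hence $F_z(z_0,w)$ is the zero polynomial, contrary to (c). So $F^D(z_0,w_0)=0$, and applying $D$ to $F(z_0,w_0)=0$ gives $Dw_0=0$. Since $D$ was arbitrary, $w_0\in K$.

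In characteristic zero, a cover of $\mathbb P^1$ branched only over the algebraically closed field $K$ is defined over $K$. So $X$ has models $X_1$ and $X_2$ over $K$ on which $z$ and $w$, respectively, are defined over $K$. By (a), the induced isomorphism between $X_1$ and $X_2$ over $\Omega$ takes the $e\ge3$ poles of $z$ to those of $w$. Only finitely many isomorphisms do this, so all of them are defined over $K$. Thus $z,w\in K(X_1)$, and $\Gamma$ is defined over $K$.
\end{proof}

The next remark, and Section~\ref{S:complete}, use the following result.

\smallskip\noindent
\emph{Moret-Bailly's theorem} \cite[Th\'eor\`eme 1.3]{MB}. Let $Y$ be a smooth geometrically irreducible variety over a number field $L$. For each $v$ in a finite set of places, let $L'_v/L_v$ be a finite Galois extension, and let $U_v\subset Y(L'_v)$ be nonempty, open and Galois stable. Then $Y$ has an algebraic point all of whose conjugates over $L$ lie in $U_v$, for each $v$.

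\begin{remark}
A power of $d/N$ is the right form for the bound in Corollary~\ref{C:general}. Let $C$ be general, let $L\subset\R$ be its field of coefficients, of degree $\nu$, and let $Y$ be the curve $f=0$. At the given real place, take $U_v=Y(\R)$. At one finite place, take the points whose first coordinate generates a fixed unramified extension of large degree.

Let $(a,b)$ be the resulting point, and put $\al=a+ib$. A proportion $1/(2\nu)$ of the embeddings of $L(i,a,b)$ fix $L(i)$, and each of these sends $\al$ into $C$. Hence $N\ge d/(2\nu)$. Since $a=(\al+\bar\al)/2$ has degree at most $d^2$, the degree $d$ can be made arbitrarily large.
\end{remark}

\subsection{Explicit numbers of types I and II}\label{S:examples}
Let $r_1<0<r_2<\dots<r_n$ be the zeros of a rational polynomial with Galois group $S_n$. By \cite[Section 3.3]{BDEPS}, the Galois group of $\Q(\sqrt{r_1},\dots,\sqrt{r_n})$ is the signed permutation group, of order $2^nn!$. So the number
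\begin{equation}\label{E:cube}
\al=\sqrt{r_1}+\dots+\sqrt{r_n}
\end{equation}
has the $2^n$ conjugates $\sum\pm\sqrt{r_j}$. Half of them lie on the line $y=\sqrt{-r_1}$, for which $\nu\ge n$. Thus Corollary~\ref{C:general} does not extend to all curves.

The same construction works on an elliptic curve $E\colon y^2=p(x)=4x^3-g_2x-g_3$ over $\Q$. Let $r_1,\dots,r_n$ now be the zeros of an irreducible rational polynomial. Assume that they are real, with $p(r_1)<0$ and $p(r_j)>0$ for $j>1$. Put
\[
Q_j=(r_j,\sqrt{p(r_j)}),\qquad Q=2Q_1,\qquad \al_n=x(Q_1+\dots+Q_n).
\]
Let $M_Q$ be the model curve of type II with parameter $Q$, and put $C_n=\{z:(z,\bar z)\in M_Q\}$.

\begin{proposition}\label{P:elliptic}
For large $n$, the set $C_n$ is an irreducible plane curve of degree at most $4$ containing all conjugates of $\al_n$. The degree of $\al_n$ tends to infinity with $n$. For any fixed $A$, conclusion \textup{(I)} of Theorem~\ref{T:main} holds for only finitely many of the $C_n$.
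\end{proposition}

\begin{proof}
Each conjugate of $Q_1+\dots+Q_n$ has the form $S=\sum\pm Q_j$, and satisfies $\bar S=S\pm Q$. So $x(S)\in C_n$. The curve $M_Q$ is symmetric, has bidegree $(2,2)$, and is defined over $\Q(x(Q))\subset\R$. Also $C_n$ contains the infinite set $x(Q_1+E(\R))$. The degree of $x(Q)$ is at least $n/4$. Since $Q=\pm(S-\bar S)$, the degree of $\al_n$ tends to infinity.

Suppose that (I) holds with a fixed $A$ for infinitely many $n$. Along an arc of $C_n$ we then have $\overline{\varphi(z)}=\gamma\varphi(z)$ for some $\gamma\in\PGL_2(\C)$. So $P$ and $\bar P$ give a linearization of $M_Q$ of type I, of bounded degree and over a field of bounded degree.

Pass to the ultraproduct, in which $R_j=2$. The curve $M_Q$ has a linearization of type I over $K$. It is not defined over $K$, because it determines $x(Q)$. So we can choose $D$ in Lemma~\ref{L:der} with $\xi\ne0$. Apply that lemma to this linearization, and also to the obvious one of type II. We obtain $\xi\,du/dz=q(u)$ and $\xi^2=\lambda p(z)$. Hence $dz/\sqrt{p(z)}$ is a nonzero constant multiple of $du/q(u)$ on some curve covering $E$. The first differential is holomorphic, while the second has a pole. This is a contradiction.
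\end{proof}

\section{Complete sets of conjugates}\label{S:complete}

We now fix a plane curve $C$, which may be reducible. A component that is not defined over $\Qbar$ contains only finitely many algebraic numbers, so we assume that $\nu=\nu(C)$ is finite. Let $T$ be the field of all totally real algebraic numbers. Let $\mathcal P$ be the disjoint union of the affine spaces of monic polynomials of degrees $1,\dots,2^{\nu e}$.

\begin{theorem}\label{T:complete}
\leavevmode
\begin{enumerate}
\item[(i)] If all conjugates of $\al$ lie on $C$, then $[T(\al):T]\le2^{\nu e}$.
\item[(ii)] One can compute an algebraic set $B\subset\mathcal P$, defined over $\Q$ and of dimension at most $1$, with the following property. Let $I$ be the set of $p\in B(\R)$ whose zeros all lie on $C$. The numbers having all their conjugates on $C$ are precisely the zeros of those $p\in B(T)$ whose Galois conjugates all lie in $I$.
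\item[(iii)] There are infinitely many such numbers if and only if $B$ contains a $\Q$-irreducible curve, each of whose geometric components meets $I$ in an infinite set. This condition is decidable.
\end{enumerate}
\end{theorem}

For circles, parametrizations by totally real numbers with conjugates in an interval were found in \cite{ES1,ES2}. The exponent in (i) is best possible up to a factor of $2$. Indeed, the conjugates of the number \eqref{E:cube} lie on the curve $y^2+r_1=0$, which has $e=2$ and $\nu=n$. The conjugates of complex conjugation act as the $n$ single sign changes, so $[T(\al):T]=2^n$.

The proof uses the following lemma. Its rewriting argument is adapted from Dietzmann's lemma on normal sets of torsion elements \cite[14.5.7]{Ro}.

\begin{lemma}\label{L:invol}
Let a group act on a set, and let $X$ be a set of involutions that is closed under conjugation. Suppose that a point $s$ has exactly $\Delta$ images other than itself under the elements of $X$. Then the orbit $\langle X\rangle s$ has at most $2^\Delta$ points. Each of them is obtained from $s$ by applying at most $\Delta$ elements of $X$.
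\end{lemma}

\begin{proof}
Choose $y_1,\dots,y_\Delta\in X$ giving the $\Delta$ images. For $t\in\langle X\rangle s$, let $\ell(t)$ be the least $r$ such that $t=x_1\cdots x_rs$ with all $x_i\in X$.

Suppose that $r=\ell(t)\ge1$. Then $x_rs=y_is$ for some $i$, and so
\[
t=y_i\,(y_ix_1y_i)\cdots(y_ix_{r-1}y_i)\,s.
\]
Hence $\ell(y_it)=r-1$. Let $i(t)$ be the least index with this property.

Put $i=i(t)$, and suppose that $y_it\ne s$. Put $j=i(y_it)$ and $t'=y_jy_it$, so that $\ell(t')=r-2$. Then $y_jt=(y_jy_iy_j)t'$, whence $\ell(y_jt)=r-1$ and $j\ge i$. Also $j\ne i$, since $t'\ne t$.

By induction, $t=y_{i_1}\cdots y_{i_r}s$ with $i_1<\dots<i_r$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:complete}]
(i) Let $X$ be the conjugacy class of complex conjugation $\sigma$ in $\Gal(\Qbar/\Q)$. Its fixed field is $T$. So the conjugates of $\al$ over $T$ form the orbit $\langle X\rangle\al$.

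Take $s\in\cS$ and $x=g\sigma g^{-1}\in X$, and write $g^{-1}s=a+ib$ with $a,b$ real. Both $a+ib$ and $a-ib$ lie on $C$, so $f(a,\pm b)=0$. Applying $g$ gives
\begin{equation}\label{E:step}
f^g\Bigl(\frac{s+xs}2,\ \pm\frac{s-xs}{2i}\Bigr)=0
\end{equation}
for both signs. There are $\nu$ polynomials $f^g$. None has a factor $x\pm iy-\text{const}$, since $f$ has none. So there are at most $\nu e$ possibilities for $xs$, and Lemma~\ref{L:invol} applies with $\Delta\le\nu e$.

(ii) Let $\widetilde\Gamma$ be the union of the diagonal and all the curves $f^g((z+w)/2,\pm(z-w)/(2i))=0$. It is defined over $\Q$, and both of its projections have finite fibers.

Consider the polynomials in $\mathcal P$ having a zero from which all the other zeros can be reached in at most $\nu e$ steps along $\widetilde\Gamma$. Let $B$ be the Zariski closure of this set. It is defined over $\Q$, has dimension at most $1$, and can be computed by elimination.

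Suppose that $\cS\subset C$. By (i), \eqref{E:step} and Lemma~\ref{L:invol}, the minimal polynomial $p$ of $\al$ over $T$ lies in $B(T)$. The zeros of its Galois conjugates lie in $\cS$, so these conjugates lie in $I$. Conversely, if $\al$ is a zero of $p$, then every conjugate of $\al$ is a zero of a conjugate of $p$.

(iii) Suppose that there are infinitely many such $\al$. Then infinitely many of the polynomials $p$ in (ii) lie on one $\Q$-irreducible curve $B'\subset B$. The Galois group permutes the geometric components of $B'$ transitively. So each component contains infinitely many conjugates of these polynomials, and they all lie in $I$.

Conversely, suppose that every geometric component of $B'$ meets $I$ in an infinite set. Then every component is defined over $\R$. Hence the field of definition $L$ of one component $B_0$ is totally real. Since $I$ is semialgebraic, for each real place $v$ of $L$ it contains an open arc $U_v$ of smooth real points of the corresponding conjugate of $B_0$. Moret-Bailly's theorem gives a point of $B_0(T)$ whose conjugates all lie in these arcs. Removing finitely many points from $B_0$ and repeating, we obtain infinitely many such points. By (ii), they give infinitely many $\al$.

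Finally, the components of $B$ can be computed, and Tarski's theorem decides whether a semialgebraic set defined over $\Qbar\cap\R$ is infinite.
\end{proof}

We end by combining the two halves of the paper. Suppose that a general curve of degree $e\ge3$ contains all conjugates of a number $\al$ of degree greater than $e^2$. Corollary~\ref{C:general} gives $\nu(C)\le2^{A'}$. By Theorem~\ref{T:complete}, the degree of $\al$ over $T$ is then bounded in terms of $e$ alone. The number \eqref{E:cube} shows that no such bound holds for all curves.

\end{document}
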